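\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\one{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Popular gaps in the polynomial Roth theorem]{Popular gaps in the polynomial Roth theorem on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a monic polynomial of degree $d>1$ with $P(0)=0$. We show that a set of density $\varepsilon$ in $[0,N]$ has a gap $t>\delta N^{1/d}$ for which the patterns $(x,x+t,x+P(t))$ have density at least $\varepsilon^3-\eta$. The best $\delta$ is polynomial in $\eta$ if $P'(0)\in\{0,1\}$ and is $\exp(-\eta^{-\Theta(1)})$ otherwise. For the existence of a single pattern we replace the doubly exponential estimate of Durcik, Guo and Roos by a quasi-polynomial one, and show that a polynomial estimate holds exactly when $P'(0)\in\{0,1\}$.
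\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P$ is a monic real polynomial of degree $d>1$ with $P(0)=0$, whose coefficients have $\ell^1$ norm at most $M$. We write $a=P'(0)$. For $S\subset\R$ and $t>0$ put
\[
S_t=\{x:\ x,\,x+t,\,x+P(t)\in S\},\qquad \Delta(t)=\min(t,|P(t)|,|P(t)-t|).
\]
Thus $\Delta(t)$ is the least distance between two points of the pattern. Our main theorem produces a large gap for which $S$ has almost as many patterns as a random set.

\begin{thm}\label{main}
There is $C=C(d,M)$ with the following property. Let $N\ge1$, $0<\varepsilon\le1$, $0<\eta\le\frac12$, and let $S\subset[0,N]$ be measurable with $|S|\ge\varepsilon N$. Then there is $t>0$ with
\[
|S_t|\ge(\varepsilon^3-\eta)N\qquad\text{and}\qquad\Delta(t)>\delta N^{1/d},
\]
where
\begin{enumerate}
\item[(i)] $\delta=\eta^C$ if $\min(|a|,|a-1|,N^{-1})\le\eta^C$;
\item[(ii)] $\delta=\exp(-\eta^{-C})$ in all cases.
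\end{enumerate}
\end{thm}

Taking $\eta=\varepsilon^3/2$ in (i) gives a pattern whose gap is polynomial in $\varepsilon$. If one pattern is all that is wanted, the general case can be improved as well.

\begin{thm}\label{exist}
For every $S$ as in Theorem \ref{main} there is $t>0$ with $|S_t|>0$ and
\[
\Delta(t)>\exp\big(-C\log^{601}(2/\varepsilon)\big)N^{1/d},\qquad C=C(d,M).
\]
\end{thm}

Random sets show that $\varepsilon^3$ cannot be increased, and intervals show that $\delta$ cannot be better than a power. The remaining estimates also have the correct shape, and the values $a=0,1$ are the only exceptions.

\begin{thm}\label{sharp}
Suppose that $a\notin\{0,1\}$.
\begin{enumerate}
\item[(i)] Let $0<\varepsilon<1$. There is $c>0$ such that for every small $\eta>0$, some $S\subset[0,1]$ with $|S|\ge\varepsilon$ satisfies $|S_t|<\varepsilon^3-\eta$ whenever $\Delta(t)>\exp(-\eta^{-c})$.
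\item[(ii)] Let $A>0$. For every small $\varepsilon>0$, some $S\subset[0,1]$ with $|S|\ge\varepsilon$ satisfies $S_t=\emptyset$ whenever $t>\varepsilon^A$. If $a$ is algebraic, $\varepsilon^A$ may be replaced by $\exp(-c\log^2(1/\varepsilon))$ with $c=c(P)>0$.
\end{enumerate}
\end{thm}

For $P(t)=t^d+2t$ one has $\Delta(t)=t$, so the use of $\Delta$ in place of $t$ is not the source of the exponential loss. We do not determine the numerical values of the optimal exponents in these theorems.

Gap estimates were first proved by Bourgain \cite{Bou} for $P(t)=t^d$. Durcik, Guo and Roos \cite{DGR} treated all $P$ as above, and found a pattern with $t>\exp(-\exp(C\varepsilon^{-6}))N^{1/d}$. Results for other patterns followed in \cite{CGL}, \cite{CDR}, \cite{HZ}. Krause, Mirek, Peluse and Wright \cite{KMPW} handled progressions of any length given by polynomials of distinct degrees. For three points they obtain $\delta=\varepsilon^{C\varepsilon^{-6}}$, provided that $N$ is exponentially large in a power of $1/\varepsilon$.

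A gap as in Theorem \ref{main} is called popular. In the integers, Green \cite{Gr} showed that three-term progressions have popular differences, and Fox, Pham and Zhao \cite{FPZ} showed that this requires bounds of tower type. For polynomial patterns in the integers see \cite{PPS} and \cite{ShW}. On the real line, curvature reduces the tower to a single exponential, and to a power when two points of the pattern are much closer to each other than to the third.

Here is the plan of the proof of Theorem \ref{main}(i). We parametrize the pattern by the long distance. On each dyadic interval the short distance is then a multiple of a function of the following kind.

\begin{defi}
A function is \emph{tame} if it is semialgebraic, with complexity bounded in terms of $d$. A smooth tame function $\psi$ on $[1,2]$ is \emph{almost monomial} of order $\beta\in\{1/d,2,3,\dots,d\}$ if $\|\psi(v)-v^\beta\|_{C^3}$ is at most a small constant depending on $d$. The constant is chosen so that
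\begin{equation}\label{nondeg}
|\psi'|\approx|\psi''|\approx|(\psi'')^2-\psi'\psi'''|\approx1.
\end{equation}
\end{defi}

Let $r>0$ and $u\ne0$, and let $\psi_0,\dots,\psi_{n-1}$ be almost monomial of order $\beta$. Put $r_\ell=2^{-\ell}r$ and $u_\ell=2^{-\beta\ell}u$. We write $\E$ for the mean in $x$ of a periodic function. A single scale may carry no patterns, but a geometric average over the scales gives the random count.

\begin{prop}\label{prop}
There is $s=s(d)\in(0,1)$ such that, with $w_\ell=s(1-s)^\ell$, every periodic function $0\le f\le1$ satisfies
\begin{multline}\label{propeq}
\sum_{\ell<n}w_\ell\int_1^2\E f(x)f(x+u_\ell\psi_\ell(v))f(x+r_\ell v)\,dv\\
\ge(\E f)^3-C(1-s)^n-C(|u|/r_n)^{1/132}.
\end{multline}
\end{prop}

The two close points enter through a positive definite function, whose effect we record in an increasing sequence $b_\ell(x)$. Define
\begin{gather*}
I_\ell^\xi h(x)=\int_1^2h(x+r_\ell v)e(\xi\psi_\ell(v))\,dv,\qquad A_\ell=I_\ell^0,\\
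\M_\ell h=\sup_{\xi\in\R}(1+|\xi|)^{1/10}|I_\ell^\xi h|.
\end{gather*}
The heart of the paper is the following statement.

\begin{lem}\label{key}
For every $C_0\ge1$ there is $s=s(d,C_0)\in(0,1)$ with the following property. Let $F$, $b_\ell$, $T_\ell$ be non-negative functions with a common period such that $F\le1$, $F^2\le b_0\le\dots\le b_n\le2$ and $b_{\ell+1}\le2^db_\ell$. Suppose that for $\ell<n$ and all measurable $0\le H\le F$ we have pointwise
\begin{equation}\label{star}
T_\ell\ge b_\ell A_\ell H-C_0(b_{\ell+1}-b_\ell)\M_\ell H.
\end{equation}
Then $\sum_{\ell<n}w_\ell\E T_\ell\ge(\E F)^3-2(1-s)^n$.
\end{lem}

Section \ref{sec:red} deduces Proposition \ref{prop} and Theorem \ref{main}(i) from this lemma. Section \ref{sec:smooth} contains the oscillatory integral estimates, and Section \ref{sec:main} proves the lemma. Theorems \ref{main}(ii) and \ref{exist} are proved in Section \ref{sec:linear}, and Theorem \ref{sharp} in Section \ref{sec:ex}. Apart from textbook facts we use only the corners theorem of \cite{JLLOS} (for Theorem \ref{exist}) and a theorem of Davenport and Schmidt \cite{DS} (for Theorem \ref{sharp}(ii)).

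\medskip
{\bf Notation.} We put $e(x)=e^{2\pi ix}$. The constants $c,C>0$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, may depend on $d$ and $M$. Further dependence is shown by a subscript. All sets and functions are measurable.

\section{Reduction to the main lemma}\label{sec:red}

We need the following estimate, which is proved in Section \ref{sec:smooth}.

\begin{lem}\label{far}
Let $\psi$ be almost monomial, $0<|\lambda|\le c$, and let $|f_0|,|f_1|,|f_2|\le1$ have a common period. Translating $f_2$ by $z$ changes
\[
\int_1^2\E f_0(x)f_1(x+\lambda\psi(v))f_2(x+v)\,dv
\]
by $O(|z|^{1/66})$, uniformly in $\lambda$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume that $\theta=(|u|/r_n)^{1/2}$ is small. Let $\rho=\theta r_n=|u|/\theta$ and $f_x=f\one_{[x,x+\rho]}$, and define
\begin{gather*}
F(x)=\frac1\rho\int f_x,\qquad g_x(z)=\frac1\rho\int f_x(y)f_x(y+z)\,dy,\\
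T_\ell(x)=\int_1^2g_x(u_\ell\psi_\ell(v))F(x+r_\ell v)\,dv.
\end{gather*}
For $|z|\lesssim|u|$ we have $g_x(z)=\rho^{-1}\int_0^\rho f(x+y)f(x+y+z)\,dy+O(\theta)$. So, up to $O(\theta)$, the number $\E T_\ell$ is an average of copies of the $\ell$th integral in \eqref{propeq} with the last function translated by at most $\rho\le\theta r_\ell$. By Lemma \ref{far}, rescaled by $r_\ell$, it differs from that integral by $O(\theta^{1/66})$.

We have $g_x(z)=\int e(\xi z)\,d\sigma_x(\xi)$, where $d\sigma_x=\rho^{-1}|\widehat{f_x}|^2d\xi$ has mass at most one. Let
\[
k(\omega)=(1+|\omega|)^{-1/10},\qquad b_\ell(x)=\int k(u_\ell\xi)\,d\sigma_x(\xi).
\]
Then $b_\ell\le b_{\ell+1}\le\min(1,2^db_\ell)$. Considering $|\omega|\le1$ and $|\omega|>1$ separately, we find for $H\ge0$ that
\[
|I_\ell^\omega H-k(\omega)A_\ell H|\lesssim\min(|\omega|,|\omega|^{-1/10})\M_\ell H\lesssim\big(k(2^{-\beta}\omega)-k(\omega)\big)\M_\ell H.
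\]
If also $H\le F$, then $g_x\ge0$ gives $T_\ell(x)\ge\int I_\ell^{u_\ell\xi}H(x)\,d\sigma_x(\xi)$. Hence \eqref{star} holds with $C_0=C_0(d)$. Finally, by Plancherel and Cauchy--Schwarz,
\[
(\rho F)^2\le\rho b_0\int|\widehat{\one_{[0,\rho]}}(\xi)|^2(1+|u\xi|^{1/10})\,d\xi\le\rho^2b_0(1+C\theta^{1/10}).
\]
Multiply all $b_\ell$ and $T_\ell$ by $1+C\theta^{1/10}$. This preserves \eqref{star}, and Lemma \ref{key} gives \eqref{propeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $f$ be the extension of $\one_S$ with period $(1+\eta/10)N$. A pattern of diameter less than $\eta N/10$ cannot meet two copies of $S$, and $(\E f)^3\ge\varepsilon^3-3\eta/10$. It therefore suffices to find $t$ giving such a diameter, with $\Delta(t)>\delta N^{1/d}$ and
\begin{equation}\label{goal}
\E f(x)f(x+t)f(x+P(t))\ge(\E f)^3-\eta/2.
\end{equation}
Fix $n\approx\log(1/\eta)$ and $C_1$ so that the errors in \eqref{propeq} total less than $\eta/2$ whenever $|u|\le\eta^{C_1}r$. Then one of the integrands in \eqref{propeq} is at least $(\E f)^3-\eta/2$ at some $v$.

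Suppose first that $N\ge\eta^{-C_2}$ with $C_2$ large. Take $r=\eta N/100$, $\beta=1/d$, $u=r^{1/d}$ and $\psi_\ell(v)=P^{-1}(r_\ell v)/u_\ell$, where $P^{-1}$ is the inverse near $+\infty$. Since $r_n$ is large, these functions are almost monomial, and $|u|\le\eta^{C_1}r$. We obtain \eqref{goal} with $t=P^{-1}(r_\ell v)$. The diameter is at most $2r$, and $\Delta(t)=t\gtrsim r_n^{1/d}\ge\eta^{O(1)}N^{1/d}$.

Now let $N<\eta^{-C_2}$. One of $Q(t)=P(t)$ and $Q(t)=t-P(t)$ has the form $\sum q_jt^j$ with $|q_1|\le\eta^C$ and $|q_d|=1$. For all but $O(1)$ powers of two $r$, one term $|q_j|r^j$ exceeds all the others by a prescribed constant factor, and the powers of two belonging to a given $j$ are consecutive (compare \cite[Section 3]{DGR}). Let $C_3$ be large. Among the first $O(n)$ powers of two below $\eta^{C_3}$ we can thus find a run $r_0,\dots,r_{n-1}$ belonging to one index $\beta$. If $C$ is large then $|q_1|r_0<r_0^d$, so $\beta\ge2$.

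Take $r=r_0$, $u=q_\beta r^\beta$ and $\psi_\ell(v)=Q(r_\ell v)/u_\ell$. These functions are almost monomial, and $|u|\le Mr^2\le\eta^{C_1}r$. Apply the proposition to $f(x)$ if $Q=P$, and to $f(-x)$ otherwise. This gives \eqref{goal} with $t=r_\ell v$. The diameter is $O(r)$, and $\Delta(t)=|Q(t)|\gtrsim r_\ell^d\ge\eta^{O(1)}N^{1/d}$.
\end{proof}

\section{Smoothing estimates}\label{sec:smooth}

Derivatives, inverses and compositions of tame functions are tame, uniformly in any parameters. A tame function of one variable has $O(1)$ intervals of monotonicity. So van der Corput's lemma holds for tame phases and amplitudes without monotonicity hypotheses. In particular, for tame $\phi$ and an interval $J$ with $|J|\le1$,
\begin{equation}\label{vdc}
\Big|\int_Je(\phi)\Big|\lesssim\big(\inf_J(|\phi'|+|\phi''|)\big)^{-1/2}.
\end{equation}
For a function $\gamma$ put
\[
W_\gamma=(2\gamma'-1)(\gamma'')^2-\gamma'(\gamma'-1)\gamma'''.
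\]
The next lemma is a version of the $TT^*$ argument of \cite{Li} and \cite{DGR}; see also \cite{HL}. We need its exact dependence on the scale.

\begin{lem}\label{tt}
Let $\gamma$ be smooth and tame on an interval $J$ of length $r$. Suppose that on $J$
\[
|\gamma'|\approx p,\qquad|\gamma'-1|\lesssim q,\qquad|\gamma''|\approx\kappa,\qquad|W_\gamma|\ge w,
\]
with positive parameters and $p,q\lesssim1$. Put $q_0=q$ and $q_1=q_2=1$. Let $|f_0|,|f_1|,|f_2|\le1$ have a common period. If $|z|\le r$, translating $f_i$ by $z$ changes
\[
\frac1r\int_J\E f_0(x)f_1(x+t)f_2(x+\gamma(t))\,dt
\]
by $O\big((q_i|z|/(pwr^3))^{1/10}\big)$.
\end{lem}

\begin{proof}
By scaling we may take $r=1$, and then $\kappa\lesssim q$. Restrict one of the untranslated functions to a unit interval, and average over the position of this interval. The other two functions can then be restricted to intervals of length $O(1)$. So it suffices to bound
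\[
T=\iint\widehat{f_0}(-\xi-\zeta)\widehat{f_1}(\xi)\widehat{f_2}(\zeta)\,m(\xi,\zeta)\,d\xi\,d\zeta
\]
for Schwartz functions with $\|f_j\|_2\le1$. Here $(\xi_0,\xi_1,\xi_2)=(-\xi-\zeta,\xi,\zeta)$ and
\[
m(\xi,\zeta)=(1-e(z\xi_i))\int_Je(\phi(t))\,dt,\qquad\phi(t)=\xi t+\zeta\gamma(t).
\]
Since $|\phi''|\approx\kappa|\zeta|$ and $|\xi_i|\lesssim|\phi'|+q_i|\zeta|$, we have $|\phi'|+|\phi''|\gtrsim\kappa|\xi_i|/q_i$. By \eqref{vdc}, $|m|^2\lesssim q_i|z|/\kappa$.

Put $F_h(\xi)=\widehat{f_1}(\xi)\overline{\widehat{f_1}(\xi+h)}$ and $G_h(\zeta)=\widehat{f_2}(\zeta)\overline{\widehat{f_2}(\zeta-h)}$. Cauchy--Schwarz gives $|T|^2\le\int|U_h|\,dh$, where
\[
U_h=\iint F_h(\xi)G_h(\zeta)m(\xi,\zeta)\overline{m(\xi+h,\zeta-h)}\,d\xi\,d\zeta.
\]
Clearly $|U_h|\lesssim q_i|z|/\kappa$. We claim that also
\begin{equation}\label{Uh}
|U_h|\lesssim(|h|pw/\kappa)^{-1/4}\|F_h\|_2\|G_h\|_2.
\end{equation}
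Note that $\int\|F_h\|_2\|G_h\|_2\,dh\le1$. Splitting the integral at $|h|=R\kappa/(pw)$ then gives $|T|^2\lesssim Rq_i|z|/(pw)+R^{-1/4}$, and optimizing in $R$ proves the lemma.

To prove \eqref{Uh}, expand the two factors of the form $1-e(z\xi_i)$ and absorb the resulting characters into $F_h$ and $G_h$. By Plancherel it remains to bound the form
\[
\iint_{J^2}F(t-s)G(\gamma(t)-\gamma(s))e(h\Theta)\,ds\,dt,\qquad\Theta=\gamma(s)-s,
\]
on $L^2\times L^2$. We treat $t>s$; the other half is identical. The map to $X=t-s$, $Y=\gamma(t)-\gamma(s)$ is injective, with Jacobian $|\gamma'(t)-\gamma'(s)|\approx\kappa X$. As $|Y|\approx pX$, almost orthogonality lets us restrict to $\sigma\le X\le2\sigma$. There the sections of the image with $X$ fixed are intervals of length $O(\kappa\sigma)$. The sections with $Y$ fixed are intervals of length $O(\kappa\sigma/p)$, because on them $dX/ds=\gamma'(s)/\gamma'(t)-1$.

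Let $B=\gamma'(\gamma'-1)/\gamma''$, so that $B'=W_\gamma/(\gamma'')^2$. Implicit differentiation gives
\[
\Theta_Y=\frac{\gamma'(s)-1}{\gamma'(t)-\gamma'(s)},\qquad
\Theta_{XY}=\frac{\gamma''(s)\gamma''(t)(B(s)-B(t))}{(\gamma'(t)-\gamma'(s))^3}.
\]
Thus $|\Theta_{XY}|\gtrsim w\kappa^{-3}\sigma^{-2}$. Let $V$ be the operator whose kernel is $e(h\Theta)/|\gamma'(t)-\gamma'(s)|$ on this region. By van der Corput's lemma, the kernel of $VV^*$ at $(X,X')$ is
\[
\lesssim(\kappa\sigma)^{-2}\min\Big(\kappa\sigma,\frac{\kappa^3\sigma^2}{|h|w|X-X'|}\Big)\le(\sigma|h|w|X-X'|)^{-1/2}.
\]
It vanishes unless $|X-X'|\lesssim\kappa\sigma/p$. Schur's test gives $\|VV^*\|\lesssim(|h|pw/\kappa)^{-1/2}$, which is \eqref{Uh}.
\end{proof}

The polynomial $W_P$ has leading term $d^4(d-1)t^{3d-5}$. For $0<r\le1$ put $p(r)=\max_{[0,r]}|P'|$ and $\rho(r)=r^3\max_{[0,r]}|W_P|$. Then
\begin{equation}\label{rho}
r^{d-1}\lesssim p(r)\lesssim1,\qquad r^{3d-2}\lesssim\rho(r)\lesssim r^3.
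\end{equation}

\begin{lem}\label{small}
Let $0<r\le1$, let $J\subset[0,r]$ be an interval, and let $|f_0|,|f_1|,|f_2|\le1$ have a common period. Translating any $f_i$ by $z$ changes
\[
\frac1r\int_J\E f_0(x)f_1(x+t)f_2(x+P(t))\,dt
\]
by $O(Z^{1/(6d+13)})$, where $Z=|z|/(p(r)\rho(r))$.
\end{lem}

\begin{proof}
We may assume that $\theta=Z^{1/(6d+13)}$ is small, so that $|z|\le\theta r$. Cut $J$ into intervals of length $\theta r$. Discard the remainder, and the $O(1)$ intervals within distance $\theta r$ of a complex zero of $P'P''W_P$. This costs $O(\theta)$. Factoring the polynomials shows that on every other interval each of $|P'|,|P''|,|W_P|$ is comparable to a constant, and is at least $c\theta^{3d}$ times its maximum on $[0,r]$. By Lemma \ref{tt} these intervals contribute $O((\theta^{-6d-3}Z)^{1/10})=O(\theta)$ in total.
\end{proof}

Next let $\psi$ be almost monomial, and let $I^\xi$ and $\M$ be the associated operators at scale $r_\ell=1$. By \eqref{vdc}, $\M1\lesssim1$. Put
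\[
[G]=\sup_{|J|\le1}|J|^{-9/10}\int_J|G|,
\]
the supremum being over intervals. We need a weighted form of an estimate of Stein--Wainger type \cite{StW}.

\begin{lem}\label{max}
For $G\ge0$,
\[
\int(\M h)^2G\lesssim[G]\min\Big(\int|h|^2,\ [h]\int|h|\Big).
\]
For periodic functions the same holds with $\E$ in place of $\int$.
\end{lem}

\begin{proof}
Let $h^*(x)=\int_x^{x+3}|h|$. For $|\xi|\le1$ it suffices to use $|I^\xi h|\le h^*$. For dyadic $R\ge1$ let $Vh(x)=I^{\xi(x)}h(x)$, where $R\le|\xi(x)|\le2R$. The kernel of $VV^*$ vanishes for $|x-x'|>1$, and is an integral in $y$ with phase
\[
\phi(y)=\xi(x)\psi(y-x)-\xi(x')\psi(y-x').
\]
By \eqref{nondeg}, $|(\psi''/\psi')'|\approx1$. So the values of $(\psi',\psi'')$ at $y-x$ and $y-x'$ have determinant $\gtrsim|x-x'|$ in modulus, and $|\phi'|+|\phi''|\gtrsim R|x-x'|$. The kernel is therefore $O((R|x-x'|)^{-1/2})$. Schur's test on $L^2(G\,dx)$ gives
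\begin{equation}\label{V}
\int|Vh|^2G\lesssim R^{-1/2}[G]\int|h|^2.
\end{equation}
Multiplying by $R^{1/5}$ and summing proves the first bound.

For the second, let $h_R(x)$ be the average of $h$ on $[x,x+R^{-2}]$. Apply \eqref{V} to $h_R$, noting that $\int|h_R|^2\le R^{1/5}[h]\int|h|$. Moving the translation onto the kernel of $V$ shows that $|V(h-h_R)|\lesssim R^{-1}[h]$. Hence $|V(h-h_R)|^2\lesssim R^{-1}[h]h^*$. Altogether $\int|Vh|^2G\lesssim R^{-3/10}[G][h]\int|h|$, and we sum as before. The periodic case follows by truncating to long intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{far}]
Assume $|z|\le1$ and put $h=f_2-f_2(\cdot+z)$. Let $\Lambda$ be the form with $h$ in place of $f_2$. Seen from the point $x+v$ and reflected, the pattern is that of Lemma \ref{tt} with $\gamma(v)=v-\lambda\psi(v)$, and $h$ has the role of $f_0$. By \eqref{nondeg} we may take $p=1$, $q=\kappa=|\lambda|$ and $w\approx\lambda^2$. So for $\theta\le1$, translating $h$ by at most $\theta|\lambda|$ changes $\Lambda$ by $O(\theta^{1/10})$. Averaging over such translations gives
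\[
\Lambda=\E\int_1^2g_x(\lambda\psi(v))h(x+v)\,dv+O(\theta^{1/10}).
\]
Here $g_x$ is $(\theta|\lambda|)^{-1}$ times the correlation of $f_0\one_{[x,x+\theta|\lambda|]}$ with $f_1\one_{[x-C|\lambda|,x+C|\lambda|]}$. Plancherel gives $\|\widehat{g_x}\|_1\lesssim\theta^{-1/2}$. Moreover,
\[
|I^\xi h|\lesssim\min\big((1+|\xi|)|z|,(1+|\xi|)^{-1/10}\M h\big)\le|z|^{1/11}(1+\M h).
\]
By Fourier inversion and Lemma \ref{max}, $|\Lambda|\lesssim\theta^{1/10}+\theta^{-1/2}|z|^{1/11}$. Take $\theta=|z|^{5/33}$.
\end{proof}

\section{The main argument}\label{sec:main}

We now prove Lemma \ref{key}. Absorb $C_0$ into $\M_\ell$; constants in this section depend only on $d$ and $C_0$. For $\ell\ge n$ set $b_\ell=T_\ell=b_n$ and $\M_\ell=0$. The average $A_\ell$ makes sense for all $\ell$, and \eqref{star} remains true.

We may assume $\E F>0$. Put $D=1/\E F$ and multiply $F$, $b_\ell$, $T_\ell$ by $D$, $D^2$, $D^3$. Now $\E F=1$, $F\le D$, and $T_\ell=Db_\ell$ for $\ell\ge n$. Before normalization the terms with $\ell\ge n$ contributed at most $2(1-s)^n$, so it suffices to show
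\begin{equation}\label{target}
\sum_{\ell\ge0}w_\ell\E T_\ell\ge1.
\end{equation}
Since this is an equality for constant functions, all errors have to be measured against
\[
\mu=\E(\sqrt F-1)^2.
\]

Let $\kappa$ be a small constant, $s_0=\kappa^2$ and $q=1-\kappa/2$. Define
\[
R_\ell=\sum_{j\ge0}s_0(1-s_0)^jT_{\ell+j},\qquad Z_\ell(\lambda)=\{x:R_\ell(x)<\lambda b_\ell(x)\}.
\]
Call $x$ \emph{fast} at scale $\ell$ if $b_{\ell+1}(x)>(1+\kappa)b_\ell(x)$, and \emph{slow} otherwise. The identity $R_\ell=s_0T_\ell+(1-s_0)R_{\ell+1}$ and \eqref{star} imply the following for $x\in Z_\ell(\lambda)$.
\begin{enumerate}
\item[(a)] We have $x\in Z_{\ell+1}(\lambda/(1-s_0))$.
\item[(b)] If $x$ is fast, then $x\in Z_{\ell+1}(q\lambda)$.
\item[(c)] If $x$ is slow, then $A_\ell H(x)-\kappa\M_\ell H(x)<\lambda/s_0$ for all $0\le H\le F$.
\end{enumerate}
Write $[G]_\ell=[G(r_\ell\,\cdot)]$, so that Lemma \ref{max} holds for $\M_\ell$ and $[\,\cdot\,]_\ell$.

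\subsection{Step I: a local bound for $Z_\ell(\lambda)$.}
We claim that for all $\ell\ge0$ and $\lambda>0$,
\begin{equation}\label{local}
[F\one_{Z_\ell(\lambda)}]_\ell\lesssim\lambda/s_0.
\end{equation}
We use an interval of nearly maximal density, a device familiar from \cite{KOS}. Let $\Theta$ be the supremum of
\[
\frac1{\lambda|J|}\int_JF\one_{Z_\ell(\lambda)}
\]
over all $\ell$, all $\lambda$ and all intervals $J$ of length $4r_\ell$. It is finite, since $R_\ell\ge(1-s_0)^nDb_\ell$. By (a), the average of $F\one_{Z_\ell(\lambda)}$ on an interval of length $4r_{\ell+j}$ is at most $\Theta\lambda(1-s_0)^{-j}$. Hence $[F\one_{Z_\ell(\lambda)}]_\ell\lesssim\Theta\lambda$, and it is enough to show $\Theta\le8/s_0$.

Assume $\Theta>0$ and choose $\ell,\lambda,J$ attaining at least $(1-s_0)\Theta$. Put
\[
G=(\Theta\lambda)^{-1}F\one_{J\cap Z_\ell(\lambda)}.
\]
The average of $G$ is at least $1-s_0$ on $J$, and at most $(1-s_0)^{-3}$ on each eighth of $J$. So it is $1+O(s_0)$ on each eighth. Let $J'$ be the left half of $J$. For $x\in J'$ the interval $x+[r_\ell,2r_\ell]$ contains an eighth of $J$, so $A_\ell G(x)\ge1/4$.

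By (b) and the definition of $\Theta$, the fast points contribute at most $q|J'|$ to $\int_{J'}G$. The slow points thus contribute at least $\kappa|J'|/4$. On the other hand $[G]_\ell\lesssim1$, so Lemma \ref{max} gives
\[
\int_{\{\kappa\M_\ell G>1/8\}}G\lesssim\kappa^2|J'|,
\]
with a constant independent of $\kappa$. If $\kappa$ is small, there is therefore a slow point $x\in J'\cap Z_\ell(\lambda)$ with $\kappa\M_\ell G(x)\le1/8$. Property (c) with $H=\Theta\lambda G$ gives $\Theta\lambda/8<\lambda/s_0$. This proves \eqref{local}. We now fix $\kappa$, taking it small enough that also $\kappa\M_\ell1\le1/4$.

\subsection{Step II: a bound relative to $\mu$.}
We claim that
\begin{equation}\label{rel}
\E F\one_{Z_\ell(\lambda)}\lesssim\lambda\mu\qquad(\ell\ge0,\ 0<\lambda\le s_0/8).
\end{equation}
For $\ell\ge n$ the set is empty. Let $\ell<n$ and $h=\one_{\{F<1/2\}}$, so that $\E h\lesssim\mu$. The function $H=(1-h)/2\le F$ satisfies $A_\ell H-\kappa\M_\ell H\ge3/8-\M_\ell h$. By (c), every slow point of $Z_\ell(\lambda)$ has $\M_\ell h>1/4$. Use Lemma \ref{max} and \eqref{local} for the slow points, and (b) for the fast ones. This gives
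\[
\E F\one_{Z_\ell(\lambda)}\le C\lambda\mu+\E F\one_{Z_{\ell+1}(q\lambda)},
\]
and iteration proves \eqref{rel}.

\subsection{Step III: points where $b_\ell$ is large.}
Let $K$ be a large constant, and put
\[
E_\ell=\{b_\ell>KF\},\qquad m_\ell=\E F\one_{E_\ell},\qquad m=\sum_\ell w_\ell m_\ell.
\]
The sets $E_\ell$ increase with $\ell$. For $s\le s_0/2$ we have $\sum_{\ell\le k}w_\ell s_0(1-s_0)^{k-\ell}\le2w_k$, and hence $\sum w_\ell R_\ell\one_{E_\ell}\le2\sum w_\ell T_\ell\one_{E_\ell}$. On $E_\ell\setminus Z_\ell(\lambda)$ we have $R_\ell\ge\lambda KF$. So \eqref{rel} with $\lambda=K^{-2/3}$ gives
\begin{equation}\label{peak}
\sum_\ell w_\ell\E T_\ell\one_{E_\ell}\ge\tfrac12K^{1/3}m-CK^{-1/3}\mu.
\end{equation}

\subsection{Step IV: the remaining points.}
Write $s=\theta^3$, where $\theta$ will be small in terms of $K$. Put
\[
H=\min(F,K),\quad F_\ell=F\one_{E_\ell^c},\quad y_\ell=\min(b_\ell,2^dKF)-\min(b_0,2^dKF).
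\]
The sequence $y_\ell$ is increasing, with $y_0=0$ and $y_\ell\le2^dKF$. Outside $E_\ell$ we have $F^2\le b_\ell\le KF$, so $F\le K$ and $b_{\ell+1}\le2^dKF$. Thus $F_\ell\le H$, and \eqref{star} gives
\begin{equation}\label{three}
\E T_\ell\one_{E_\ell^c}\ge\E F_\ell^2A_\ell H+\E\one_{E_\ell^c}y_\ell A_\ell H-\E\one_{E_\ell^c}(y_{\ell+1}-y_\ell)\M_\ell H.
\end{equation}
Since $\E\one_{E_\ell}\le2m_\ell+\E h$, we also have
\begin{equation}\label{var}
\E(H-1)^2\lesssim_K\mu,\qquad\E(F_\ell^2-1)^2\lesssim_K\mu+m_\ell.
\end{equation}

Consider the last two terms of \eqref{three}. By \eqref{var}, $A_\ell H\ge1/2\ge\theta$ outside a set of density $O_K(\mu)$. Hence
\[
\E\one_{E_\ell^c}y_\ell A_\ell H\ge\theta\,\E y_\ell-C_K\theta(\mu+m_\ell).
\]
Also $\M_\ell H\le\theta^{-1}+\theta(\M_\ell(H-1))^2$. Lemma \ref{max} with $G=1$ therefore gives
\[
\E\one_{E_\ell^c}(y_{\ell+1}-y_\ell)\M_\ell H\le\theta^{-1}\E(y_{\ell+1}-y_\ell)+C_K\theta\mu.
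\]
Summation by parts shows that
\[
\theta^{-1}\sum_\ell w_\ell(y_{\ell+1}-y_\ell)=\frac{\theta^2}{1-s}\sum_\ell w_\ell y_\ell\le\theta\sum_\ell w_\ell y_\ell.
\]
So these two terms together have weighted sum at least $-C_K\theta(\mu+m)$.

In the first term we replace $A_\ell$ by $B_\ell=A_\ell^*A_\ell$. The multiplier of $A_\ell-B_\ell$ is $O(\min(r_\ell|\xi|,(r_\ell|\xi|)^{-1}))$. Thus $(A_\ell-B_\ell)H$ has mean zero, and
\[
\sum_\ell w_\ell\E((A_\ell-B_\ell)H)^2\lesssim s\,\E(H-1)^2.
\]
By Cauchy--Schwarz and \eqref{var}, the replacement costs $O_K(\theta(\mu+m))$ in the weighted sum. The kernel of $B_\ell$ is symmetric and non-negative, and $X^2Y+XY^2\ge2(XY)^{3/2}$ for $X,Y\ge0$. Consequently
\[
\E F_\ell^2B_\ell H\ge\E F_\ell^2B_\ell F_\ell\ge\E(A_\ell F_\ell^{3/2})^2\ge2\E F_\ell^{3/2}-1.
\]
Now $2X^{3/2}-1\ge3X-2+(\sqrt X-1)^2$, and $(\sqrt{F_\ell}-1)^2\ge(\sqrt F-1)^2-F\one_{E_\ell}$. So the right side is at least $1+\mu-4m_\ell$.

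Adding \eqref{peak}, we arrive at
\[
\sum_\ell w_\ell\E T_\ell\ge1+\big(1-CK^{-1/3}-C_K\theta\big)\mu+\big(\tfrac12K^{1/3}-4-C_K\theta\big)m.
\]
Choose $K$ large and then $\theta$ small. This proves \eqref{target}, and with it Lemma \ref{key}. \qed

\section{The case of a general linear term}\label{sec:linear}

\subsection{Proof of Theorem \ref{main}(ii).}
By part (i) we may assume $N\le\eta^{-O(1)}$. We again prove \eqref{goal}. The method is the mean-cube increment of \cite{FP} and \cite{FPZ}, with Lemma \ref{small} supplying the regularization.

Let $r_0=\exp(-C_1/\eta)$ and $r_{k+1}=r_k^{C_2}$, with $C_1,C_2$ large. Let $f_k(x)$ be the average of $f$ on $[x,x+r_k]$, and put $V_k=\E f_k^3$. Let $\nu_k$ be the probability measure $dt/(t\log(1/r_k))$ on $[r_k^3,r_k^2]$, and put
\[
\Lambda_k=\int\E f(x)f(x+t)f(x+P(t))\,d\nu_k(t).
\]
The density of $\nu_k$ is at most $r_k^{-3}$, and its superlevel sets are intervals. By Lemma \ref{small} and \eqref{rho}, replacing $f$ by $f_{k+1}$ in all three places changes $\Lambda_k$ by $O(r_k)$ if $C_2$ is large.

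For $X,Y,Z\ge0$, Schur's inequality and the AM--GM inequality give
\[
X^3+Y^3+Z^3+3XYZ\ge2\big((XY)^{3/2}+(XZ)^{3/2}+(YZ)^{3/2}\big).
\]
With $g=f_{k+1}^{3/2}$ it follows that
\begin{equation}\label{schur}
3V_{k+1}+3\Lambda_k\ge2\sum_{Q\in\{t,\,P,\,P-t\}}\int\E g(x)g(x+Q(t))\,d\nu_k(t)-O(r_k).
\end{equation}

If $Q$ is any real polynomial of degree at most $d$ with $Q(0)=0$, then $\int_J\cos(2\pi Q(t))\,dt/t\ge-C$ for every compact interval $J\subset(0,\infty)$. To see this for $Q\neq0$, dilate $t$ so that the coefficients have $\ell^1$ norm $1/4$. The integrand is then non-negative for $t\le1$. For $T\ge1$, a subinterval of $[T,2T]$ contributes $O(T^{-1/d})$ by van der Corput's lemma.

So for each $Q$ in \eqref{schur}, the number $\int\cos(2\pi\xi Q)\,d\nu_k$ is at least $-C/\log(1/r_k)$ for all $\xi$. It is $1-O(r_k)$ for $|\xi|\le r_k^{-3/2}$. In either range it is at least $|\widehat{\one_{[0,1]}}(r_k\xi)|^2-C\eta/C_1$. By Plancherel and Jensen, each integral in \eqref{schur} is therefore at least
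\[
\E\Big(\frac1{r_k}\int_x^{x+r_k}f_{k+1}\Big)^3-C\eta/C_1\ge V_k-O(\eta/C_1).
\]
For large $C_1$ we obtain $\Lambda_k\ge2V_k-V_{k+1}-\eta/8$. With $n=\lceil\log_2(8/\eta)\rceil$ this telescopes to
\[
\sum_{k<n}2^{-k-1}\Lambda_k\ge V_0-2^{-n}V_n-\eta/8\ge(\E f)^3-\eta/4.
\]
Hence $\Lambda_k\ge(\E f)^3-\eta/4$ for some $k<n$. Since $t$, $P$ and $P-t$ are monic,
\begin{equation}\label{sub}
|\{t>0:\Delta(t)\le y^d\}|\lesssim y\qquad(0<y\le1).
\end{equation}
So $\nu_k\{\Delta\le r_k^{4d}\}\lesssim r_k$, and \eqref{goal} holds for some $t\le r_0^2$ with $\Delta(t)>r_n^{4d}$. Finally, $\log(1/r_n)=C_1C_2^n/\eta\le\eta^{-O(1)}$. \qed

\subsection{Proof of Theorem \ref{exist}.}
By Theorem \ref{main}(i) with $\eta=\varepsilon^3/2$, we may assume that $N$, $|a|^{-1}$ and $|a-1|^{-1}$ are at most $(2/\varepsilon)^{O(1)}$. Passing to a unit interval, we may assume $S\subset[0,1]$ and $|S|\ge\alpha=\varepsilon/2$. Let $K=\lceil\exp(C_1\log^{600}(1/\alpha))\rceil$ with $C_1$ large.

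We start with linear patterns. By \cite[Theorem 1.1]{JLLOS} and the remark following it, for $0<\beta\le1$ there is an integer $m\le\exp(C\log^{600}(2/\beta))$ such that every subset of $\{1,\dots,m\}^2$ of density at least $\beta/2$ contains a corner $(i,j),(i+k,j),(i,j+k)$ with $k>0$. It follows that every $E\subset[0,1]$ with $|E|\ge\beta$ satisfies
\begin{equation}\label{lin}
|\{(y,u):u>0,\ y,y+u,y+au\in E\}|\gtrsim\beta^2m^{-4}.
\end{equation}
Indeed, for $y\in[0,1]$ and $0<h<\beta/(8Mm)$, the sets $\{(i,j):y+(i+aj)h\in E\}$ have average density at least $3\beta/4$. They thus contain a corner for a set of $(y,h)$ of measure $\gtrsim\beta^2/m$. Fix the most frequent of the at most $m^3$ corners, and change variables.

Next we linearize $P$ up to the scale at which Lemma \ref{small} takes effect. Let $r\le K^{-3}$. On $[0,r]$ we have $|P'(1-P')|\gtrsim1/K$, and we can define
\[
z(t)=\log\frac{(1-a)P'(t)}{a(1-P'(t))}.
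\]
Then $z(0)=0$ and
\[
z'=\frac{P''}{P'(1-P')},\qquad z''=\frac{W_P}{(P'(1-P'))^2}.
\]
So $b=z'(0)=O(K)$ and $|z(t)-bt|\lesssim K^2\rho(r)/r$. Let $\Phi(x)=\int_0^xe^{by}\,dy$ and $L(t)=\Phi^{-1}(a\Phi(t))$. The function $\omega(z)=ae^z/(1-a+ae^z)$ is $O(1)$-Lipschitz for $|z|\le c$, and $P'(t)=\omega(z(t))$, $L'(t)=\omega(bt)$. Hence
\begin{equation}\label{model}
|P-L|\lesssim K^2\rho(r)\quad\text{on }[0,r].
\end{equation}
Moreover $\Phi'\approx1$ on $[0,r]$, and $\Phi$ maps $(x,x+t,x+L(t))$ to $(y,y+u,y+au)$, where $y=\Phi(x)$ and $u=e^{bx}\Phi(t)$.

Now we choose $r$. Let $B=K^{C_2}$ with $C_2$ a large integer. Call a $B$-adic interval \emph{heavy} if $S$ has density at least $\alpha/2$ in it, and \emph{full} if at least $0.99B$ of its children are heavy. Choose $n\approx\log(1/\alpha)$ with $0.99^n\le\alpha/4$. The part of $S$ covered by intervals that are not heavy has measure at most $\alpha/2$. The points whose intervals are heavy at levels $1,\dots,n+1$ and not full at any of the levels $1,\dots,n$ have measure at most $0.99^n$. So for some $1\le j\le n$, the full intervals of length $h=B^{-j}$ have total measure at least $\alpha/(4n)$. Let $G$ be the union of their second quarters. By \eqref{rho} there is $r\le K^{-3}$ with $K^3\rho(r)=h$, and $r\gtrsim h^{1/3}/K$.

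Partition the line into intervals of length $r$. In $\gtrsim\alpha/(nr)$ of them, $G$ has density $\gtrsim\alpha/n$. Move each of these to $[0,r]$, apply $\Phi$, and use \eqref{lin} after rescaling. We find that the pairs $(x,t)$ with $0<t\le r$ and $x,x+t,x+L(t)\in G$ have measure at least $rK^{-1/2}$, if $C_1$ is large.

By \eqref{model}, $|P-L|\le h/4$ on $[0,r]$. So for each such pair and $0\le y\le h/4$, the points $x+y$, $x+y+t$, $x+y+P(t)$ lie in the three corresponding full intervals. For at least half of these $y$, all three lie in heavy children. Let $g(x)$ be the average of $\one_S$ on $[x-h/B,x+h/B]$. Then $g\ge\alpha/4$ on heavy children, so
\[
\frac1r\int_0^r\int g(x)g(x+t)g(x+P(t))\,dx\,dt\ge c\alpha^3K^{-1/2}\ge2/K.
\]
Apply Lemma \ref{small} with period $2$, noting that $p(r)\ge1/K$. It shows that replacing $g$ by $\one_S$ costs $O((K^4/B)^{1/(6d+13)})$, which is at most $1/K$ for large $C_2$. Thus $\int_0^r|S_t|\,dt\ge r/K$. By \eqref{sub} there is $t$ with $|S_t|>0$ and $\Delta(t)\gtrsim(r/K)^d$. Since $\log(K/r)\lesssim n\log K\lesssim\log^{601}(2/\varepsilon)$, the theorem follows. \qed

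\section{Construction of the examples}\label{sec:ex}

In this section $a\notin\{0,1\}$, and constants may depend on $P$.

\subsection{Proof of Theorem \ref{sharp}(i).}
As in \cite{FP} and \cite{FPZ}, we perturb a constant function on pieces of geometrically growing measure. Each piece creates a deficit that outweighs the excess caused by the earlier ones. Our pieces are chirps adapted to $P$.

Fix a nonzero even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\widehat\chi\ge0$. Then $\widehat{\chi^3}\ge0$. Let $\Xi=\{\pm1,\pm a,\pm(a-1)\}$, and let $m_*,\tau_*$ be small constants. For $0<m\le m_*$ let $\varphi$ solve
\[
\varphi''(X)+\frac{mP''(0)}{a(a-1)}\varphi'(X)=6X,\qquad\varphi(0)=0,\quad\varphi'(0)=1.
\]
As $m\to0$, $\varphi$ tends smoothly to $X+X^3$, so $\varphi'\approx\varphi'''\approx1$ on $[-2,2]$. For $\lambda\ge1$ define the real function
\[
g_{m,\lambda}(x)=-\chi(x/m)\sum_{\xi\in\Xi}e(\lambda\xi\varphi(x/m)).
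\]
Its integral is $O(m/\lambda)$. Let $\alpha>0$ be small, and expand the integral of the product of $1+\alpha g_{m,\lambda}$ over the three points $x,x+t,x+P(t)$. Let $U(t)$ be the sum of the terms of order $\alpha^2$ and $\alpha^3$. We claim that for $\tau=t/m\le\tau_*$,
\begin{equation}\label{block}
U(t)\le C\alpha^2m\min(1,(\lambda\tau)^{-1/2})-c\alpha^3m\one_{\{\lambda\tau^2\le c_0\}},
\end{equation}
where $c_0>0$ is a constant. All constants here are independent of $\alpha$.

Substitute $x=mX$ and $\tau'=P(t)/m$. The phases that occur are
\[
\lambda\big(\xi_0\varphi(X)+\xi_1\varphi(X+\tau)+\xi_2\varphi(X+\tau')\big),\qquad\xi_i\in\Xi\cup\{0\},
\]
with at most one $\xi_i$ equal to zero. If $\sum\xi_i\ne0$, the first derivative has size $\gtrsim\lambda$. If $\sum\xi_i=0$ and $\xi_1+a\xi_2\ne0$, the second derivative has size $\gtrsim\lambda\tau$. The first term of \eqref{block} covers these cases.

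Otherwise $(\xi_0,\xi_1,\xi_2)=\xi(a-1,-a,1)$ with $\xi\ne0$. This happens only in the cubic term, which carries a minus sign, and $\xi=1$ does occur. By Taylor's formula and the equation for $\varphi$, the phase is $\omega(X+O(\tau))$ with $\omega=3a(a-1)\xi\lambda\tau^2$, the error being $O(\tau)$ in $C^3$. Take $X+O(\tau)$ as the new variable. The amplitude becomes $\chi^3+O(\tau)$ in $C^1$, so the integral in $X$ is
\[
\widehat{\chi^3}(\omega)+O\big(\tau/(1+\lambda\tau^2)\big)=\widehat{\chi^3}(\omega)+O(\lambda^{-1/2}).
\]
Since $\widehat{\chi^3}\ge0$ and $\widehat{\chi^3}(0)>0$, this proves \eqref{block}.

Given a small $t_1>0$, define
\[
m_1=\alpha^{-3}t_1,\qquad m_{k+1}=\alpha^{-5/4}m_k,\qquad\tau_k=t_k/m_k,\qquad t_{k+1}=\tau_k^{1/4}t_k.
\]
Then $\tau_1=\alpha^3$ and $\tau_{k+1}\le\tau_k^{5/4}$. The numbers $t_km_k^{1/2}$ decrease with ratio at most $\alpha^{1/8}$. Let $n$ be maximal with $m_n\le m_*$, and put
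\[
g(x)=\sum_{k=1}^ng_{m_k,\,c_0\tau_k^{-2}}(x-\tfrac12-10m_k),\qquad f=\varepsilon(\one_{[0,1]}+\alpha g).
\]
The $k$th piece is supported at distance at least $m_k$ from the others. For small $\alpha$ we have $0\le f\le1$, and $\int g=O(\sum t_k\tau_k)=O(\alpha^3t_1)$. Let
\[
\Lambda(t)=\varepsilon^{-3}\int f(x)f(x+t)f(x+P(t))\,dx.
\]
We show that, for small $\alpha$,
\begin{equation}\label{deficit}
\Lambda(t)\le1-c_1t_1\qquad\text{for all }t>t_{n+1}.
\end{equation}

For $t\ge\tau_*$ this follows from $\Lambda(t)\le(1-\tau_*)(1+6\alpha)^3$. Let $t<\tau_*$. The term of order zero in $\alpha$ is at most $1-t$, and the linear terms are $O(\alpha^4t_1)$. The pieces with $\tau_*m_k<t$ have total length $O(t)$, so the higher terms involving them are $O(\alpha^2t)$. Distinct pieces among the others do not interact. Thus \eqref{block} gives
\[
\Lambda(t)\le1-\frac t2+C\alpha^4t_1+\sum_{j=1}^n\Big(C\alpha^2\min\big(m_j,t_j(m_j/t)^{1/2}\big)-c\alpha^3m_j\one_{\{t\le t_j\}}\Big).
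\]
If $t>t_1$, the sum is $O(\alpha^2(t_1m_1)^{1/2})=O(\alpha^{1/2}t_1)$. If $t_{k+1}<t\le t_k$, use the first entry of the minimum for $j<k$ and the second for $j\ge k$. The sum is then at most
\[
C\alpha^2m_k(\alpha^{5/4}+\tau_k^{3/8})-c\alpha^3m_k\le-\tfrac c2\alpha^3m_k\le-\tfrac c2t_1,
\]
because $\tau_k^{3/8}\le\alpha^{9/8}$. This proves \eqref{deficit}.

Take $t_1=10\eta/(c_1\varepsilon^3)$, and fix $\alpha$ small in terms of $P$ and $\varepsilon$. Then $\int f\ge\varepsilon-\eta$. For small $\eta$ we have $n\gtrsim_\varepsilon\log(1/\eta)$, and hence $t_{n+1}\le\tau_n\le\exp(-\eta^{-c})$ with $c=c(P,\varepsilon)>0$.

It remains to replace $f$ by a set. Cut $[0,1]$ into cells of length $h<t_{n+1}$. Put each cell into $S$ independently, with probability equal to the average of $f$ on it. If $\Delta(t)>t_{n+1}$, the three points lie in different cells. So the expectation of $|S_t|$ tends to $\varepsilon^3\Lambda(t)$ as $h\to0$, uniformly in such $t$. One cell affects $|S_t|$ by at most $3h$, and $|S_t|$ is $O(1/h)$-Lipschitz in $t$. McDiarmid's inequality and a union bound over $O(h^{-2})$ values of $t$ give, for small $h$, a set with $|S|\ge\varepsilon-2\eta$ and $|S_t|\le\varepsilon^3-9\eta$ whenever $\Delta(t)>t_{n+1}$. Adding a set of measure at most $2\eta$ increases $|S_t|$ by at most $6\eta$. \qed

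\subsection{Proof of Theorem \ref{sharp}(ii).}
We adapt Behrend's sphere construction \cite{Beh} to the coefficient $a$. Call $E\subset\R$ \emph{$R$-free} if it contains no triple
\[
x,\qquad y=x+t,\qquad z=x+at+\zeta\qquad(1\le t\le R,\ |\zeta|\le1/R).
\]
If $E$ is $R$-free and $r\le1/(MR^2)$, then $(r/R)E$ contains no pattern $(x,x+t,x+P(t))$ with $r/R\le t\le r$. If $E$ has upper density greater than $\beta$, some translate of $(r/R)E$ covers a proportion $\beta$ of any given bounded set. We start from a short interval $[0,r_0]$ and intersect it successively with such translates.

Write $\{x\}\in[-\frac12,\frac12)$ for the signed fractional part. We use the pigeonhole bound for Bohr sets: the set of $x$ with $|\{\xi_ix\}|\le\beta_i\le\frac12$ for all $i$ has density at least $\prod_i(\beta_i/2)$.

\emph{Case I: $a$ is algebraic.} Write its minimal polynomial over $\Z$ as
\[
p(X)=\sum_{j\le D}p_jX^j=(X-a)\sum_{j<D}l_jX^j.
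\]
Put $v_j(x)=\{a^jx\}$ and $l(x)=\sum_{j<D}l_jv_j(x)$. Let $E_0$ be the set where $|v_j|\le c$ for $0\le j\le D$. If $c$ is small, the integer $\sum p_jv_j$ vanishes on $E_0$, so that $\sum l_jv_{j+1}=al$ there. If $x,y,z\in E_0$ are as above, with arbitrary $t$ and small $\zeta$, then for $j<D$
\[
v_j(z)-v_j(x)=v_{j+1}(y)-v_{j+1}(x)+a^j\zeta,
\]
since both sides are small and agree modulo one. Hence $l(z)-l(x)=a(l(y)-l(x))+O(|\zeta|)$, and
\begin{equation}\label{convex}
(1-a)l(x)^2+al(y)^2-l(z)^2=a(1-a)(l(y)-l(x))^2+O(|\zeta|).
\end{equation}
If $t$ is small, we also have $l(y)-l(x)=p'(a)t$, and $p'(a)\ne0$.

For large $R$ let $m$ be minimal with $2^{m(m-1)}\ge R$, and put $\omega=2^{-m}$. Let $E$ consist of those $x$ for which $\omega x,\dots,\omega^mx\in E_0$ and $\sum_{i=1}^ml(\omega^ix)^2$ lies in a fixed interval of length $\omega^5$. For a suitable interval, $E$ has upper density at least $2^{-Cm}$. Given a triple in $E$, sum \eqref{convex} over its $m$ dilates. One of the numbers $\omega^it$ lies in $[\omega^2,\omega]$, so $\omega^4\lesssim\omega^5+1/R$. This is false, so $E$ is $R$-free.

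Use these sets with $r=r_k$ and $R=r_k^{-1/4}$, where $r_{k+1}=r_k^{5/4}$. After $k$ steps we have a set of measure at least $\exp(-C\sqrt{\log(1/r_k)})$ with no pattern for $t>r_k$, as required.

\emph{Case II: $a$ is transcendental.} Fix a multiple $D\ge12$ of $6$; constants may now depend on $D$. Let $q_0=0$, $q_1=1$ and $q_{j+1}=aq_j-q_{j-1}$. Let $J$ be the symmetric $D\times D$ matrix with ones next to the diagonal and zeros elsewhere. Its eigenvalues are $2\cos(\pi k/(D+1))$, $1\le k\le D$, so $B=J^2-J$ is invertible.

Put $\omega=R^{-7/D}$ and $v(x)=(\{q_jx\})_{j=1}^D$. Let $E$ consist of those $x$ for which $|v(x)|_\infty\le1/100$, $|\{q_{D+1}x\}|\le\omega$, and the numbers $\langle Bv(x),v(x)\rangle$ and $\langle BJv(x),v(x)\rangle$ lie in two fixed intervals of length $\omega$. For suitable intervals and large $R$, the upper density of $E$ is at least $c\omega^3>R^{-22/D}$.

Given a triple in $E$, write $v=v(x)$ and $u=v(y)-v$. The recurrence for $q_j$ gives $v(z)=v+Ju+O(\omega)$, first modulo one and then exactly, as all entries are small. Hence
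\[
2\langle Bv,Ju\rangle+\langle BJu,Ju\rangle=O(\omega),\qquad2\langle BJv,u\rangle+\langle BJu,u\rangle=O(\omega).
\]
Subtracting gives $|Bu|^2\lesssim\omega$, so $|u|\lesssim\omega^{1/2}$. Each $q_j$ is a monic integer polynomial in $a$ of degree $j-1$. Therefore $|\{a^jt\}|\lesssim\omega^{1/2}$ for $0\le j<D$. The integer $k$ nearest to $t$ thus satisfies
\begin{equation}\label{dioph}
1\le k\le R+1,\qquad\max_{1\le j<D}|\{a^jk\}|\lesssim R^{-7/(2D)}.
\end{equation}

Davenport and Schmidt \cite{DS} proved the following. If $a$ is transcendental, $n\ge4$ and $\lambda>1/\lfloor n/2\rfloor$, there are arbitrarily large $X$ for which no integer $1\le k\le X$ has $\max_{1\le j\le n}|\{a^jk\}|\le X^{-\lambda}$. With $n=D-1$ and $\lambda=3/D$, this excludes \eqref{dioph} for some arbitrarily large $R$. Fix such an $R$. Then $E$ is $R$-free.

Use $E$ at the scales $r_k=r_0R^{-k}$. After $k$ steps we have a set of measure at least $r_0R^{-22k/D}$ with no pattern for $t>r_k$. This proves the assertion with $A=D/23$, and $D$ may be arbitrarily large. \qed

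\end{document}
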